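\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Automaton schemes for restricted permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A05, 05A15, 68Q45}
\keywords{enumeration scheme, Hankel matrix, restricted permutation, weighted automaton, Wilfian formula}

\begin{abstract}
We give polynomial time algorithms for counting the permutations that avoid $23514$ and, for each fixed $k$, the permutations that avoid $2341\oplus 12\cdots k$. In particular, we obtain Wilfian formulas for two more of the sixteen Wilf classes of patterns of length five. The algorithms extend enumeration schemes by allowing exponentially many states. The counts attached to these states are stored in a weighted automaton, and we prove that this automaton stays small.
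\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Wilf~\cite{wilf} proposed that a counting problem be regarded as answered once the $n$th term can be computed in time polynomial in $n$. Such an algorithm is called a {\it Wilfian formula}. The enumeration schemes of Zeilberger~\cite{z}, as extended by Vatter~\cite{v} and Biers-Ariel~\cite{ba}, produce Wilfian formulas for a great many permutation classes. No method can do so for all finitely based classes unless $\mathsf{EXP}=\oplus\mathsf{EXP}$, by a theorem of Garrabrant and Pak~\cite{gp}.

The oldest instances of the problem, in which a single pattern is avoided, have been among the most resistant. Gessel~\cite{gessel} enumerated the permutations avoiding the monotone pattern $\iota_k=12\cdots k$, and B\'ona~\cite{bona} those avoiding $1342$. Very recently \'Ulfarsson~\cite{u} found a Wilfian formula for each of the patterns $\iota_k\oplus231$. Up to Wilf-equivalence, these are all the nontrivial examples that we have found in the literature. They account for two of the sixteen Wilf classes of patterns of length five, those of $12345$ and $12453$. We add two more classes, one of which begins a new infinite family.

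\begin{theorem}\label{thm-family}
For every fixed $k\ge1$, the class $\Av(2341\oplus\iota_k)$ has a Wilfian formula. In particular, $\Av(23415)$ has a Wilfian formula.
\end{theorem}

\begin{theorem}\label{thm-pinwheel}
The class $\Av(23514)$ has a Wilfian formula.
\end{theorem}

In the census of Clisby, Conway, Guttmann, and Inoue~\cite{ccgi}, the patterns $23415$ and $23514$ appear as their symmetries $43251$ and $35214$ (sequences A256203 and A256197 in the OEIS). That paper reaches lengths $27$ and $26$, respectively, using an exponential algorithm that was limited by memory. By the Wilf-equivalence of Backelin, West, and Xin~\cite{bwx}, Theorem~\ref{thm-family} also holds with $k\cdots21$ in place of $\iota_k$.

A finite enumeration scheme runs in polynomial time because it has polynomially many states. \'Ulfarsson's recurrence has exponentially many, but they are stacks that are only touched at one end, and this lets him factor the recurrence. Our states are words that may be altered far from either end, and we make no attempt to reduce their number. Instead we regard the number of completions as a function on words, and we store this function as a weighted automaton, minimizing after each step. The running time is then governed by the rank of a matrix, and this rank can be bounded by cutting a permutation just once.

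We review weighted automata in Section~\ref{sec-automata} and define our schemes in Section~\ref{sec-schemes}. Theorems~\ref{thm-family} and \ref{thm-pinwheel} are proved in Sections~\ref{sec-family} and \ref{sec-pinwheel}. We do not optimize the degrees of the running times, and we have not implemented the algorithms.

We close this section with our conventions. A permutation {\it avoids} $\beta$ if none of its subsequences has the same relative order as $\beta$. The class of such permutations is $\Av(\beta)$, and $s_n(\beta)$ counts those of length $n$. We view permutations as sets of points in the plane, and inequalities between points compare their heights. The {\it sum} $\sigma\oplus\tau$ places $\tau$ above and to the right of $\sigma$, while the {\it skew sum} places it below and to the right. Every sequence of points splits uniquely into {\it sum components}, and also into {\it skew components}. Two consequences of indecomposability are used repeatedly:
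\begin{itemize}
\item a vertical line that cuts a sum component separates the two points of some inversion in it, and
\item a horizontal line that cuts a skew component separates the two points of some increasing pair in it.
\end{itemize}
The {\it range} of a set of points is the interval of heights from its lowest point to its highest.

\section{Weighted automata}\label{sec-automata}

Throughout, $\Sigma=\{0,1,2\}$ and $\eps$ is the empty word. Let $f$ be a function from $\Sigma^*$ to a field. A {\it representation} of $f$ (or {\it weighted automaton}) of dimension $r$ consists of a row vector $\lambda$, three $r\times r$ matrices $\mu(0),\mu(1),\mu(2)$, and a column vector $\rho$ such that
$$
f(w)=\lambda\,\mu(w)\,\rho\quad\text{for all $w$, where}\quad\mu(w_1\cdots w_N)=\mu(w_1)\cdots\mu(w_N).
$$
The {\it Hankel matrix} of $f$ has its rows and columns indexed by words, with $f(uv)$ in row $u$ and column $v$. Its rank is called the {\it rank} of $f$. The following result is classical; see Berstel and Reutenauer~\cite[Chapter 2]{br}.

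\begin{theorem}[Sch\"utzenberger~\cite{sch}, Carlyle and Paz~\cite{cp}, Fliess~\cite{fliess}]\label{thm-min}
The least dimension of a representation of $f$ is the rank of $f$. Given a representation of dimension $r$, one of least dimension can be computed with a number of field operations polynomial in $r$.
\end{theorem}

We need four standard constructions, each of which takes polynomial time.
\begin{enumerate}
\item A linear combination of functions has a representation whose dimension is the sum of their dimensions.
\item The same is true of the {\it product} $w\mapsto\sum_{w=uv}f(u)g(v)$.
\item For a fixed word $v$, the function $w\mapsto f(vw)$ is represented by replacing $\lambda$ with $\lambda\mu(v)$.
\item Consider a nondeterministic machine with $q$ states that reads its input one letter at a time, writing a word at each transition and another word when it accepts. We call this a {\it transducer}. The function sending $w$ to the sum of $f(\text{output})$ over all accepting computations on $w$ has a representation of dimension $qr$. Its matrices have one block for each pair of states, equal to the sum of $\mu(\text{word written})$ over the corresponding transitions.
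\end{enumerate}
As a special case of (4), we can {\it truncate} $f$ at length $L$, which means setting it to zero on all longer words.

\section{Extending enumeration schemes}\label{sec-schemes}

\begin{definition}\label{def-scheme}
An {\it automaton scheme} for $\Av(\beta)$ assigns to each $n$ a list $F_1,\dots,F_N$ of functions $\Sigma^*\to\mathbb Z$, with $N$ polynomial in $n$ and $F_N(\eps)=s_n(\beta)$, such that the following conditions hold.
\begin{enumerate}
\item[(S1)] Given a prime $p$ and representations of $F_1,\dots,F_{i-1}$ modulo $p$, a representation of $F_i$ modulo $p$ can be computed in time polynomial in $n$, $\log p$, and the given dimensions.
\item[(S2)] The ranks of $F_1,\dots,F_N$ over $\mathbb Q$ are bounded by a polynomial in $n$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop-scheme}
A class with an automaton scheme has a Wilfian formula.
\end{proposition}
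\begin{proof}
Fix a prime $p$. Compute representations of $F_1,F_2,\dots$ modulo $p$ in turn using (S1), and minimize each one by Theorem~\ref{thm-min} before going on. Reducing an integer matrix modulo $p$ cannot increase its rank, so by (S2) the minimized representations all have polynomial dimension. We therefore find $s_n(\beta)$ modulo $p$ in time polynomial in $n$ and $\log p$. The product of the first $n$ primes exceeds $n!$, so these primes determine $s_n(\beta)$ by the Chinese remainder theorem.
\end{proof}

The algorithm does not need to know why the ranks are small, since minimization discovers the linear dependencies by itself.\footnote{The same idea, with approximate in place of exact compression, underlies the use of matrix product states in physics; see Schollw\"ock~\cite{schollwock}.} Our task is only to prove that the dependencies exist.

A finite enumeration scheme is the case in which each $F_i$ is supported on polynomially many words, namely the encodings of its gap vectors. Our functions have exponentially large supports. To bound their ranks we partition the Hankel matrix into polynomially many blocks and bound the rank of each block. Grouping the rows by length takes care of truncation, because once the length of $u$ is fixed, truncation merely replaces some columns by zero.

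\section{The classes $\Av(2341\oplus\iota_k)$}\label{sec-family}

We first separate the roles of $2341$ and $\iota_k$. The device we use combines a container, in the spirit of Albert, Homberger, Pantone, Shar, and Vatter~\cite{ahpsv}, with the patience sorting thresholds that also appear in \cite{u}.

A {\it configuration} is a vertical list of entries together with $k$ markers, numbered $1$ to $k$ from top to bottom. The entries below marker $k$ form the {\it container}. There are two kinds of move, each of which creates one entry.
\begin{itemize}
\item A {\it push} inserts the new entry anywhere in the container.
\item A {\it shift} puts the new entry in the place of some marker $j$, and moves that marker down past the new entry and past $r\ge0$ further entries. It may not pass another marker.
\end{itemize}
A run starts with no entries, and it is {\it complete} if it ends with every entry above marker $1$. A complete run of $n$ moves produces the permutation $\pi$ in which $\pi(i)$ is the final height of the $i$th entry created. We regard the container as a permutation in the same way.

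\begin{proposition}\label{prop-runs}
Every permutation $\pi$ is produced by exactly one complete run. It avoids $2341\oplus\iota_k$ if and only if the container avoids $2341$ throughout this run.
\end{proposition}
\begin{proof}
The permutation determines the final configuration, and we undo the moves from there. If the newest entry is in the container, it came from a push. Otherwise it came from a shift of the highest marker below it, and undoing the shift returns that marker to the place of the entry. This proves existence and uniqueness.

Let $q_j(i)$ be the greatest first term of an increasing subsequence of length $j$ in $\pi(i+1)\cdots\pi(n)$, or $0$ if there is none. Passing from $i$ to $i-1$ changes at most one of these numbers: if $j$ is least with $q_j(i)<\pi(i)$, then $q_j(i-1)=\pi(i)$. The markers obey the same rule. So after $i$ moves, the container holds those of $\pi(1),\dots,\pi(i)$ that are less than $q_k(i)$. An occurrence of $2341\oplus\iota_k$ exists precisely when one of these sets contains $2341$.
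\end{proof}

Outside the container we need only record the {\it control} $c=(c_2,\dots,c_k)$, where $c_j$ counts the entries between markers $j$ and $j-1$. We write $|c|$ for the sum of these numbers. Pushes do not change the control. A shift of marker $k$ removes the top $r$ entries of the container, and other shifts leave the container alone.

Next we encode the container as a word. Let $t_1,\dots,t_N$ be the times at which its entries were created, listed from bottom to top. A position $g\ge2$ is a {\it rise} if $t_{g-1}<t_g$. Set $w_g=0$ if $g$ is not a rise. Set $w_g=2$ if $g$ is a rise, there is an earlier rise, and $t_{h-1},t_h,\dots,t_g$ contains an increasing triple, where $h$ is the last rise before $g$. For all other rises set $w_g=1$. The word $w$ is {\it admissible}, meaning that it does not begin with a nonzero letter and its first nonzero letter, if any, is $1$. For $0\le i\le N$, {\it site $i$} is the space above exactly $i$ entries of the container.

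\begin{proposition}\label{prop-push}
A push at site $i$ creates no new occurrence of $2341$ if and only if no letter $2$ of $w_{i+2}\cdots w_N$ is preceded in that suffix by a nonzero letter. The push changes $w$ as follows.
\begin{enumerate}
\item A letter is inserted after $w_1\cdots w_i$. It is $0$ if $i=0$, it is $1$ if $i\ge1$ and $w_1\cdots w_i=0^i$, and it is $2$ otherwise.
\item If $w_{i+1}\neq0$ then it becomes $0$. If $w_{i+1}=0$ then the next nonzero letter, if there is one, becomes $1$.
\end{enumerate}
Removing the top $r$ entries deletes the last $r$ letters of $w$.
\end{proposition}
\begin{proof}
The push creates a $2341$ precisely when $t_{i+1},\dots,t_N$ contains an increasing triple. A letter $2$ of the stated kind supplies such a triple. Conversely, choose a triple in positions $a<b<d$ with $d-a$ minimal.

Suppose that $(a,b]$ contains two rises, and let $h$ be the last. If $t_{h-1}<t_b$ then positions $h-1,b,d$ give a shorter triple, and otherwise positions $a,h-1,h$ do. So $(a,b]$ contains exactly one rise $h$, and by symmetry $(b,d]$ contains exactly one rise $g$. Then $t_{h-1}\le t_a<t_b<t_d\le t_g$, so $w_g=2$, and $h\ge i+2$.

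The new entry is later than all the others, which gives (1) and shows that the entry above it is not a rise. The only other letter that can change is that of the next rise $g>i+1$. When $i=0$ this is the first rise, and its letter remains $1$. Otherwise the sequence defining its new letter consists of $t_i,\dots,t_g$ with the new time inserted in second place, where it cannot belong to an increasing triple. If $w_{i+1}\ne0$, the letter is therefore unchanged. If $w_{i+1}=0$, then $t_i>\cdots>t_{g-1}$ and the letter is $1$. The last claim is immediate.
\end{proof}

We now apply these rules to all admissible words, calling a push {\it legal} if it satisfies the condition in Proposition~\ref{prop-push}. The rules preserve admissibility. Let $f_m(c,w)$ count the sequences of $m$ legal moves that lead from control $c$ and word $w$ to control $0$ and word $\eps$. Then
$$
s_n(2341\oplus\iota_k)=f_n(0,\eps).
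$$
No move increases $|w|+|c|$ by more than one, so we only need the states with $|w|+|c|+m\le n$.

The heart of the matter is that two consecutive rises nearly insulate the entries below them from the entries above them.

\begin{proposition}\label{prop-rank1}
Fix $m$, $c$, and $\ell$. Consider a matrix with entries $f_m(c,\,p\,y\,0^\ell z\,s)$, whose rows are indexed by admissible words $py$ and whose columns are indexed by words $zs$, where $y$ and $z$ are nonzero letters. If all of these states satisfy $|w|+|c|+m\le n$, then the matrix has rank $O(n^{k+3})$.
\end{proposition}
\begin{proof}
Let $X$ be the entry corresponding to the last letter of $p$, and let $Z$ correspond to $z$. Call the site immediately above $X$ the {\it gate}. As long as the container holds an entry above $X$, the entry immediately above $X$ is a rise. We call it the {\it first rise}, and we call the next rise above it the {\it second rise}.

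The {\it opening} of a sequence counted by $f_m$ consists of its moves up to and including the first one that leaves no second rise. This last move is necessarily a shift of marker $k$. A push is {\it low} if it is made at or below the gate, and it is a {\it touch} if it is made above the first rise and below $Z$. If $z=1$, we say that the opening is {\it quiet} before its first touch and {\it busy} from that touch on. If $z=2$, it is busy from the start.

While the opening is quiet, the word has the form $p'y'\,0^{\ell+i}\,1\,s'$, where $i$ counts the pushes made so far at the gate. By Proposition~\ref{prop-push}, low pushes affect only $p'y'0^{\ell+i}$. Pushes above $Z$, and shifts that do not end the opening, affect only $s'$ and the control, and their legality depends only on these. A low push is legal if and only if it is legal in $p'y'0^{\ell+i}$ and $s'$ contains no $2$.

While the opening is busy, the second rise has the letter $2$. Indeed, the first touch creates such a second rise. A later push between the first and second rises creates a new one, and a push at the gate or above the second rise leaves its letter unchanged. It follows that no push below the gate is legal. The legality of the other pushes, and their effect above the first rise, do not depend on $p'y'$. Their only effect on $p'y'$ is that a push at the gate resets $y'$ to a value determined by $p'$.

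When the opening ends, the entries left above $X$ include no rise except possibly the first. So the word is now determined by three things: the word $p'y'$ at the end of the quiet part, a bit $\phi$ recording whether the gate was used in the busy part, and an integer $e$. Here $e\ge0$ means that $X$ and exactly $e$ entries above it remain, while $e<0$ means that the top $-e$ entries of $p'$ have been removed too.

Consequently a sequence counted by $f_m$ amounts to the following data.
\begin{enumerate}
\item The $a$ low pushes of the quiet part, $i$ of which are made at the gate. They form a legal sequence starting from $py0^\ell$.
\item The other $m'$ moves of the opening, which end with some control $c'$ and determine $\phi$ and $e$. Given $i$, the possibilities do not depend on $py$.\footnote{We allow the last shift to ask for any $e\ge-n$. If $p'$ is too short for this, then there are no choices in (4).}
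\item An interleaving of (1) with (2). If (2) offers $\tau$ quiet moments at which $s'$ contains no $2$, we must distribute $a$ ordered pushes among these moments. The number of ways to do so depends only on $a$ and $\tau$.
\item A sequence of $m-a-m'$ legal moves that completes the run.
\end{enumerate}
Fix $\theta=(a,i,m',c',\phi,e)$. The number $U_\theta(zs)$ of choices for (2) and (3) does not depend on $py$, and the number $L_\theta(py)$ of choices for (1) and (4) does not depend on $zs$. Hence
$$
f_m(c,\,p\,y\,0^\ell z\,s)=\sum_\theta L_\theta(py)\,U_\theta(zs),
$$
and there are $O(n^{k+3})$ values of $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-family}]
For $m+|c|\le n$, let $F_{m,c}(w)$ equal $f_m(c,w)$ if $w$ is admissible and $|w|\le n-m-|c|$, and zero otherwise. List these functions in increasing order of $m$. There are $O(n^k)$ of them, the last is $F_{n,0}$, and those with $m=0$ are either zero or the indicator function of $\eps$.

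To compute $F_{m,c}$ we sum over the first move. By Proposition~\ref{prop-push}, a transducer with a bounded number of states can guess a site, check legality, and write the new word. Each of the $O(n)$ shifts changes the control and deletes at most $n$ final letters, which a transducer with $O(n)$ states can do. We then restrict to admissible words and truncate. This gives (S1).

For (S2), write each row index of the Hankel matrix as $0^i$ or $py0^i$, and each column index as $0^j$ or $0^jzs$, with $y$ and $z$ nonzero. The indices of the forms $0^i$ and $0^j$ contribute $O(n)$ to the rank. The remaining nonzero entries fall into $O(n^3)$ blocks according to $i$, $j$, and the length of $p$, and Proposition~\ref{prop-rank1} applies to each block with $\ell=i+j$. The theorem now follows from Proposition~\ref{prop-scheme}.
\end{proof}

\section{The class $\Av(23514)$}\label{sec-pinwheel}

The pattern $23514$ is neither a sum nor a skew sum, so no container is available. We use words that record only which points can play the roles of the $2$ and the $3$. Partial occurrences that have progressed further are dealt with by splitting the problem in two.

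A word $w\in\Sigma^N$ is now called a {\it frame}, and it stands for $N$ {\it old points} $x_1<\cdots<x_N$. Its {\it guards} are the pairs $(x_{i-1},x_i)$ with $i\ge2$ and $w_i=1$, together with the pairs $(x_i,x_i)$ with $w_i=2$. Thus an initial letter $1$ means the same as $0$. One should think of a letter $2$ as a small interval that contains an increasing pair.

An {\it extension} of $w$ of length $m$ is a sequence of $m$ {\it new points} lying to the right of the old points, considered up to the relative order of all the heights. A pair $(a,a')$ is {\it rising} if it is a guard, or if $a'$ is new and $a$ lies below it and to its left. A {\it violation} consists of a rising pair $(a,a')$ and new points $b,e,d$, occurring in this order to the right of $a'$, such that
$$
e<a\qquad\text{and}\qquad a'<d<b.
$$
An extension is {\it valid} if it has no violation. Let $f_m(w)$ count the valid extensions of length $m$, so that $f_0(w)=1$ and
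$$
s_n(23514)=f_n(\eps).
$$

We begin with the extensions whose first point lies above no guard. Let $w^{[r]}$ be obtained from $w$ by inserting a $1$ after the first $r$ letters and, if the next letter is a $1$, changing that letter to $0$.

\begin{proposition}\label{prop-first}
Suppose that no guard lies within $x_1,\dots,x_r$. Then $f_{m-1}(w^{[r]})$ counts the valid extensions of length $m$ whose first point lies above exactly $r$ old points.
\end{proposition}
\begin{proof}
The first point $v$ cannot be the $b$, $e$, or $d$ of a violation, so we may regard it as old. A violation that uses a rising pair $(a,v)$, or the guard $(x_r,x_{r+1})$, remains a violation when this pair is replaced by $(x_r,v)$. The other rising pairs are unaffected.
\end{proof}

This gives a recurrence for frames without guards, namely $f_m(0^j)=\sum_{r=0}^jf_{m-1}((0^j)^{[r]})$. For the other frames we need some notation. Let $i_h$ count the skew indecomposable permutations of length $h$ in $\Av(23514)$. Because $23514$ is itself skew indecomposable,
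$$
1-\sum_{h\ge1}i_ht^h=\Bigl(\sum_{h\ge0}f_h(\eps)\,t^h\Bigr)^{-1}.
$$
For a possibly empty composition $B=(h_1,\dots,h_q)$, let $|B|=h_1+\cdots+h_q$ and $\omega(B)=i_{h_1}\cdots i_{h_q}$. The word $\overline B$ has one letter for each part. This letter is $2$ for a part greater than $1$, it is $1$ for an initial part equal to $1$, and it is $0$ otherwise. Write $u^-$ for $u$ without its last letter, with the convention that terms involving $\eps^-$ are zero. Finally, define $g_h$ and $\gamma_h$ for $h\ge1$ by
\begin{align*}
g_h(u)&=f_h(0u)-f_{h-1}(00u),\\
\sum_{h\ge1}\gamma_h(u)\,t^h&=\Bigl(1-\sum_{h\ge1}i_ht^h\Bigr)\sum_{h\ge1}\bigl(g_h(u)-g_h(u^-)\bigr)t^h.
\end{align*}
By Proposition~\ref{prop-first}, $g_h(u)$ counts the valid extensions of $0u$ whose first point lies above the lowest old point.

\begin{proposition}\label{prop-rec}
Let $m\ge1$. If $w=0^j2u$ with $j\ge0$, then
\begin{multline}\label{eq-two}
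f_m(w)=\sum_{r=0}^jf_{m-1}(w^{[r]})+f_m(u)\\
+\sum_{u=u'u''}\ \sum_{h=1}^{m-1}\bigl(f_h(u')-f_h(u'^{\,-})\bigr)\sum_{r=0}^{j}f_{m-h-1}\bigl((0^j2u'')^{[r]}\bigr).
\end{multline}
If $w=0^j1u$ with $j\ge1$, then
\begin{multline}\label{eq-one}
f_m(w)=\sum_{r=0}^jf_{m-1}(w^{[r]})+g_m(u)\\
+\sum_{u=u'u''}\ \sum_{\substack{h\ge1,\ B\\ h+|B|<m}}\gamma_h(u')\,\omega(B)\sum_{r=0}^{j-1}f_{m-h-|B|-1}\bigl((0^j\,\overline B\,2u'')^{[r]}\bigr).
\end{multline}
\end{proposition}
\begin{proof}
Let $(X,x)$ be the lowest guard, so that $X=x$ in \eqref{eq-two}, and call a new point {\it low} if it lies below $X$. In each formula, the first sum counts the valid extensions whose first point is below $x$. The second term counts those whose first point is above $x$ and which have no low point. It remains to count those whose first point is above $x$ and which have a low point.

Let $e_0$ be the first low point, and let $S$ be the sequence of new points to its left. We divide $x$ and $S$ into {\it blocks}. For \eqref{eq-two} they form a single block $K_1$. For \eqref{eq-one} the blocks $K_1,K_2,\dots$ are the skew components of the sequence consisting of $x$ followed by $S$. In both cases $K_1$ contains $x$ and the first new point. Let $u'$ be the part of $u$ that lies in the range of $K_1$, and write $u=u'u''$.

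In a valid extension, no point $d$ to the right of $e_0$ lies in the range of a block. For \eqref{eq-two}, such a point would form a violation with $(x,x)$, the highest point of $S$, and $e_0$. For \eqref{eq-one}, the block would contain an increasing pair $a'<b$ with $a'<d<b$, and $(X,a'),b,e_0,d$ would be a violation.

We may therefore contract the range of each block to a single old point. The points from $e_0$ onward become an extension of a new frame $w^\circ$. We take $w^\circ=0^j2u''$ for \eqref{eq-two}. For \eqref{eq-one} we take $w^\circ=0^j\,\overline B\,2u''$, where $B$ lists the sizes of the blocks other than $K_1$ from bottom to top. We claim that, provided no later point enters the range of a block, the extension is valid if and only if
\begin{enumerate}
\item[(i)] $K_1\setminus\{x\}$ is a valid extension of $0u'$,
\item[(ii)] the other blocks avoid $23514$, and
\item[(iii)] the extension of $w^\circ$ is valid.
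\end{enumerate}

First consider a violation with $b\in S$. The point $a'$ is either in $S$ or an old point no lower than $x$, so $a'$ and $b$ lie in the range of the same block. Then $d$ lies in this range and hence in the block. So does $e$, which is horizontally between $b$ and $d$. Since $e<a\le a'$, the point $a$ is also in the range. These are exactly the violations excluded by (i) and (ii).

Now consider a violation with $b\notin S$, so that $b$, $e$, and $d$ lie outside all of the ranges. If $a'$ also lies outside them, then the image of $(a,a')$ is rising in $w^\circ$. If $a$ and $a'$ lie in the same range, then that range has received the letter $2$. Otherwise $a'$ lies in a range and $a\le X$, because lower blocks lie further to the right. In that case we may use the guard that ends at the lowest contracted point. So (iii) fails in every case.

Conversely, every violation in the extension of $w^\circ$ lifts to a violation in the original extension. Indeed, each contracted point with the letter $2$ comes from a block containing a rising pair, and a guard from $X$ to a contracted point comes from a rising pair. A guard from $K_1$ to the first point of $u''$ can be replaced by the guard at $K_1$ itself. The remaining rising pairs lift directly. This proves the claim.

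It remains to count the choices. The highest point of $K_1$ lies above all of $u'$. For \eqref{eq-two}, this gives $f_h(u')-f_h(u'^{\,-})$ choices with $h$ new points. For \eqref{eq-one}, the difference $g_h(u')-g_h(u'^{\,-})$ counts the valid extensions of $0u'$ that begin above $x$ and reach above $u'$. By the analysis of violations with $b\in S$, each of these consists of a possible $K_1\setminus\{x\}$ followed by an arbitrary member of $\Av(23514)$ lying below $K_1$. Hence there are $\gamma_h(u')$ choices for $K_1$, and there are $\omega(B)$ choices for the other blocks. Finally, Proposition~\ref{prop-first} applies to $e_0$ and gives the sums over $r$.
\end{proof}

For example, $\gamma_1(\eps)=1$ and $\gamma_2(\eps)=2$, and \eqref{eq-one} gives
$$
f_3(01)=(20+20)+12+(4+1+2)=59,
$$
so $s_5(23514)=f_3(00)+f_3(01)=119$. Continuing by hand, one finds $f_5(00)=2383$ and $f_5(01)=2196$. Their sum is $s_7(23514)=4579$, in agreement with \cite{ccgi}.

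We turn to the rank. Here a single guard provides the insulation.

\begin{proposition}\label{prop-rank2}
Fix $m\ge1$ and $y\in\{1,2\}$. Consider the matrix with entries $f_m(pyu)$, whose rows are indexed by the frames $py$ in which the last letter defines a guard and whose columns are indexed by all words $u$. This matrix has rank $O(m^6)$.
\end{proposition}
\begin{proof}
Let $(X,x)$ be the guard defined by $y$, and again call a new point {\it low} if it lies below $X$. The number of valid extensions with no new point above $x$ does not depend on $u$, so these contribute at most $1$ to the rank.

Consider any other valid extension, and let $b_0$ be its first point above $x$. Let $e_1$ be the last low point to the left of $b_0$, and let $e_2$ be the first low point to the right of $b_0$. If either is missing, we use the left or right end of the extension in its place. Let $P$ consist of the new points to the left of $e_1$ that are not low. We define two sets $M$ and $U$ of new points according to three cases.
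\begin{enumerate}
\item[(a)] If $y=2$, then $M$ is empty and $U$ consists of the new points above $x$.
\item[(b)] Suppose that $y=1$ and $P$ is not decreasing. Let $Z$ be the highest skew component of $P$ with more than one point. Then $M$ consists of the points of $P$ above $Z$, and $U$ consists of the points above $Z$ and to the right of $e_1$.
\item[(c)] Suppose that $y=1$ and $P$ is decreasing (or empty). Form the sequence consisting of $x$ followed by the new points to the left of $e_2$ that are not low. Let $K$ be its first skew component, which contains $x$, $P$, and $b_0$. Then $M=P$, and $U$ consists of the other new points of $K$ together with the points above $K$ and to the right of $e_2$.
\end{enumerate}
As in the proof of Proposition~\ref{prop-rec}, no point to the right of $e_1$ lies in the range of $Z$, and no point to the right of $e_2$ lies in the range of $K$. The following properties hold in all three cases.
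\begin{enumerate}
\item[(P1)] The set $U$ lies above $X$ and includes every new point above $x$. The set $M$ is decreasing, lies between $X$ and $x$, and is to the left of $U$. All other new points lie below both $U$ and $M$.
\item[(P2)] No point outside $U$ lies horizontally between two points of one sum component of $U$.
\item[(P3)] If $M$ is nonempty, then every low point to the left of $b_0$ is to the left of all of $U$, and every new point below and to the left of a point of $M$ is low.
\end{enumerate}
Only (P2) needs comment. In case (c), the points of $U\cap K$ are consecutive and form a union of sum components of $U$. For every other component, in any of the cases, an offending point $e$ would separate an inversion $(b,d)$. This would give a violation with the rising pair $(x,x)$ in case (a), with an increasing pair of $Z$ in case (b), and with $(x,b_0)$ in case (c).

The {\it upper part} of the extension is $U$, regarded as an extension of the frame $0^{|M|+1}u$ whose old points are $M$, $x$, and the points of $u$. It is valid. The {\it lower part} is the extension of $py$ formed by the new points outside $U$, together with a placeholder for the horizontal position of each sum component of $U$. By (P1) and (P2), the two parts determine the extension. Its {\it type} records which case applies and the following numbers:
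\begin{itemize}
\item $|U|$, $|M|$, and the number of points of $M$ above the lowest point of $U$;
\item the number of sum components of $U$, the index of the one containing $b_0$, and, in case (c), the number of them to the left of $e_2$.
\end{itemize}
There are $O(m^6)$ types.

Take valid extensions of $pyu$ and $p'yu'$ of the same type. Combine the lower part of the first with the upper part of the second, putting the components in the places of the placeholders. The result is an extension of $pyu'$ that satisfies (P1)--(P3). We claim that it is valid. Suppose that it has a violation $(a,a'),b,e,d$.

If $e\in U$, then $a$, $a'$, $b$, and $d$ are all higher than $e$. By (P1), each of them lies in $U$, lies in $M$, or is an old point no lower than $x$. The point $a'$ is not in $M$, since $M$ is decreasing, below $x$, and to the left of $U$. It follows that $b$ and $d$ are in $U$. So this is a violation in the upper part, which is impossible.

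If neither $e$ nor $d$ is in $U$, then $d$ either belongs to $M$ or lies below $U$. In the former case the violation does not involve $U$ or $u'$ at all. In the latter case it can involve them only through $b\in U$, and then any point in the position of the same placeholder serves equally well. Either way, the first extension has a violation.

Finally, suppose that $e\notin U$ and $d\in U$. By (P2) we have $b\notin U$, so $b\in M$ by (P1). Then $a'\le X$ by (P3), so $e$ is low. If $e$ were to the right of $b_0$, it would separate the inversion $(b_0,d)$, contrary to (P2). So $e$ is to the left of all of $U$ by (P3). We may now replace $d$ by the lowest point of $U$, and whether this point lies below $b$ is determined by the type. Again the first extension has a violation. This proves the claim.

Moreover, applying (a)--(c) to the combined extension recovers the two parts that we used. This is clear in case (a). In the other cases the type locates $b_0$ among the placeholders, so $e_1$, $e_2$, and $P$ are as in the first extension. In case (b) they determine $Z$, $M$, and $U$. In case (c), the points $x$, $M$, and the components to the left of $e_2$ form a skew indecomposable sequence, as they do in the second extension. The remaining points to the left of $e_2$ that are not low lie below this sequence and to its right, as they do in the first. So this sequence is $K$, and we recover $U$.

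For a type $\theta$, let $L_\theta(py)$ count the lower parts that occur in valid extensions of type $\theta$ of $pyu$, for some $u$. Let $U_\theta(u)$ count the upper parts that occur in such extensions, for some $p$. We have shown that $pyu$ has exactly $L_\theta(py)\,U_\theta(u)$ valid extensions of type $\theta$. Summing over $\theta$ gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-pinwheel}]
For $m+L\le n$, let $F_{m,L}$ be $f_m$ truncated at length $L$. List these functions by increasing $m$, and for equal $m$ by increasing $L$. The last of them is $F_{n,0}$, and $F_{n,0}(\eps)=s_n(23514)$.

We check (S1), which is trivial for $m=0$. Up to the meaningless choice of an initial $0$ or $1$, a word of length at most $L$ is $0^j$ or has one of the $O(n)$ prefixes $0^j1$ and $0^j2$. The values on the words $0^j$ are given by Proposition~\ref{prop-first}. For each prefix, the right side of \eqref{eq-two} or \eqref{eq-one} involves only earlier functions in the list. Indeed, the terms with subscript $m$ are evaluated at shorter words, and in all other terms the subscript is smaller and the subscript plus the length is at most $n$. The required numbers $i_h$ are also determined by earlier functions.

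As a function of $u$, this right side is built from earlier functions by linear combinations, products, fixed prefixes, and deletion of the last letter. Only the sum over $B$ has more than polynomially many terms. For each value $b$ of $|B|$, however, it simply inserts the matrix $\sum_{|B|=b}\omega(B)\mu(\overline B)$ into the initial vector of a representation. These matrices are computed in polynomial time by recursion on the last part of $B$. To finish, we multiply on the left by the indicator function of the prefix, sum over the prefixes, and truncate.

For (S2), only $O(n)$ nonzero rows of the Hankel matrix of $F_{m,L}$ are indexed by frames without guards. Every other row index has the form $py0^\ell$, where $y$ defines a guard. Group these rows according to $y$, $\ell$, and the length of $p$. The nonzero columns of each group form a submatrix of the matrix in Proposition~\ref{prop-rank2}, so the rank is $O(n^8)$. Proposition~\ref{prop-scheme} completes the proof.
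\end{proof}

\section{Conclusion}\label{sec-conclusion}

Automaton schemes replace the requirement that a recurrence have few states by the requirement that its solution have low rank. This has given Wilfian formulas for $\Av(23514)$ and for the classes $\Av(2341\oplus\iota_k)$. Our bounds on the ranks are crude, and the algorithms automatically work with the true ranks, so an implementation may do considerably better than the proofs suggest.

Both proofs use the fact that the pattern begins with an increasing pair of consecutive values, followed by a larger entry and then by the least entry. We have not been able to treat the closest variations, in which this pair is reversed or lengthened.

\begin{question}
Do $\Av(32415)$ and $\Av(32514)$ have Wilfian formulas? Does $\Av(23\cdots j\,1\oplus\iota_k)$ have one for all $j$ and $k$?
\end{question}

Finite enumeration schemes can be discovered by computer, whereas we chose our words and transducers by hand. Only the compression is automatic.

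\begin{question}
Can the encoding of states as words be found automatically from the basis of a class?
\end{question}

Finally, our arguments do not apply to $\Av(1324)$. Rank does, however, offer a precise way to measure the difficulty of that class.

\begin{question}
Does $\Av(1324)$ have a recurrence on words whose solution has subexponential rank?
\end{question}

\end{document}
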